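\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Bc}{\mathbf B_c}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RCD}{RCD}

\title{Stability of Convex Caps and Lenses under a Ricci Curvature Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove stability, in every dimension, for the Ricci curvature version of the Min-Oo Conjecture established by F.~Hang and X.~Wang. The boundary metric is only assumed to be bi-Lipschitz close to a round one. If the boundary is uniformly convex, the manifold is Gromov-Hausdorff close to a spherical cap. Moreover, its boundary area is at most that of the cap, equality characterizes the cap, and the area deficit controls the volume deficit linearly. If the boundary is only weakly convex, stability fails, and we show that under a lower volume bound the possible limits are exactly the spherical lenses. The main tool is a Lorentzian mean curvature equation on the boundary.
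\end{abstract}

\maketitle

\section{Introduction}

A boundary rigidity theorem recognizes a model space from a curvature bound in the interior and exact data on the boundary. The associated stability problem asks what remains true when the data are only approximately those of the model. On a surface the intrinsic datum is a single number, the length of the boundary. In higher dimensions it is a Riemannian metric, and the direct analogue of knowing the length approximately is knowing this metric up to a bi-Lipschitz factor near $1$. Such information says nothing about the curvature of the boundary.

We solve this stability problem for spherical caps under a Ricci bound. Fix $n\geqslant2$ and $c\geqslant0$, and put
\[
m=n-1,\qquad \sigma=(1+c^2)^{-1/2},\qquad r_0=\cot^{-1}(c)=\arcsin\sigma .
\]
Let $\Bc\subset\Sp^n$ be a closed geodesic ball of radius $r_0$. Its boundary is $\Sp^m$ with the metric $h_c=\sigma^2g_{\Sp^m}$. We write $\cM(c,\eps)$ for the class of smooth compact connected $n$-manifolds $(M,g)$, with boundary $\Sigma$ and induced metric $h$, such that
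\[
\Ric\geqslant(n-1)g,\qquad \II\geqslant c\,h,\qquad e^{-2\eps}h_c\leqslant h\leqslant e^{2\eps}h_c ,
\]
where $\Sigma$ is identified with $\Sp^m$ by some diffeomorphism.

\begin{thm}[Stability of the Convex Cap]\label{main}
For all $n\geqslant2$, $c>0$ and $\delta>0$ there is an $\eps>0$ such that every $M\in\cM(c,\eps)$ satisfies $d_{GH}(M,\Bc)<\delta$.
\end{thm}

The underlying rigidity statement extends to higher dimensions Toponogov's theorem on simple closed geodesics.

\begin{thm}[F.~Hang and X.~Wang \cite{HW}]\label{HW}
For each $c\geqslant0$, every member of $\cM(c,0)$ is isometric to $\Bc$.
\end{thm}

For $c=0$ this is the Ricci version of the Min-Oo Conjecture. The original scalar curvature version is false when $n\geqslant3$, by Brendle-Marques-Neves \cite{BMN}. Hang and Wang also proved that for $n=2$ the boundary has length at most $2\pi\sigma$. Stufflebeam \cite{S} proved stability for that inequality when $c>0$, by uniformization and an analysis of the Liouville equation. His theorem is the case $n=2$ of Theorem \ref{main}; see also M\'aximo-Stufflebeam \cite{MS} for closed surfaces. We know of no earlier stability result for Theorem \ref{HW} in dimensions $n\geqslant3$ under the Ricci hypothesis.

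The length inequality itself is harder to generalize. Wang \cite{W} conjectured that $\Ric\geqslant n-1$ and $\II\geqslant0$ imply $|\Sigma|\leqslant|\Sp^{n-1}|$, and made a parallel conjecture for the Euclidean ball. We prove the corresponding inequality for caps whenever the boundary lies in a fixed bi-Lipschitz neighborhood of the round sphere. No closeness is assumed in the interior.

\begin{thm}[Sharp Area Inequality]\label{area}
For all $n\geqslant2$ and $c>0$ there are $\eps_0>0$ and $C$ such that every $M\in\cM(c,\eps_0)$ satisfies $|\Sigma|\leqslant|\partial\Bc|$, with equality only if $M$ is isometric to $\Bc$. Moreover,
\[
0\leqslant\Vol(\Bc)-\Vol(M)\leqslant C\big(|\partial\Bc|-|\Sigma|\big).
\]
\end{thm}

Thus, within this neighborhood, the isometry required in Theorem \ref{HW} can be replaced by a single inequality between areas. Theorem \ref{area} also gives $\Vol(M)\geqslant\Vol(\Bc)-C\eps$ on $\cM(c,\eps)$ for $\eps\leqslant\eps_0$. Slightly smaller caps show that the linear rate is optimal.

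\begin{rem}[Failure of Stability for $c=0$]\label{lensrem}
For $0<\alpha\leqslant\pi$, the \emph{lens} $L_\alpha=\Sp^{n-2}*[0,\alpha]$ is the intersection of two hemispheres of $\Sp^n$ meeting at angle $\alpha$. Its boundary is intrinsically the unit sphere. For $\alpha<\pi$ and $\lambda=\cot(\alpha/2)$, the smooth convex domains
\[
\Big\{x\in\Sp^n:\ x_n\geqslant\big(\lambda^2x_{n+1}^2+\tau^2(x_1^2+\dots+x_{n-1}^2)\big)^{1/2}\Big\}
\]
converge to $L_\alpha$ as $\tau\to0$. Parametrizing the meridians of their rotationally symmetric boundaries at constant speed shows that they lie in $\cM(0,\eps)$ with $\eps\to0$. The failure of stability for $n=2$ was pointed out in \cite{S}.
\end{rem}

In the absence of collapse, nothing else can go wrong.

\begin{thm}[Stability up to Lenses]\label{lens}
For all $n\geqslant2$, $v>0$ and $\delta>0$ there is an $\eps>0$ such that every $M\in\cM(0,\eps)$ with $\Vol(M)\geqslant v$ satisfies $d_{GH}(M,L_\alpha)<\delta$ for some $\alpha\in(0,\pi]$.
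\end{thm}

The closest earlier results assume a sectional curvature bound. For Alexandrov spaces of curvature at least $1$, Petrunin \cite{P} proved the sharp bound on boundary area, and Grove-Petersen \cite{GP} identified the extremal spaces. Deng-Kapovitch \cite{DK} extended this, studied almost rigidity, and asked about Ricci analogues. These arguments rest on triangle comparison. Under a Ricci bound neither that tool nor a lower bound on the curvature of $\Sigma$ is available. Even the expected sharp lower bound for $\lambda_1(\Sigma)$ fails \cite{LZ}.

We should say what is not proved here. Wang's conjectures for general boundaries are not settled by Theorem \ref{area}, and we prove no area inequality for $c=0$. We also do not know whether the volume hypothesis in Theorem \ref{lens} can be dropped, allowing $\alpha=0$.

The idea of the proofs is as follows. Hang and Wang extend linear functions on the round boundary to the interior and apply the maximum principle to a Bochner quantity. This uses the Hessians of those functions pointwise, and a bi-Lipschitz perturbation destroys all control of them. We observe that, at the one point which matters, the second derivatives combine into a Lorentzian mean curvature operator. This operator has divergence form, so its solutions are stable under uniform perturbations of the metric. We therefore replace the linear functions by solutions of a Lorentzian equation on $(\Sigma,h)$. The same operator governs the restriction to $\Sigma$ of a distance function, and this leads to Theorem \ref{area}.

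\subsection{A Comment on Notation}
The outer unit normal is $\nu$, and $\II(X,Y)=\langle\nabla_X\nu,Y\rangle$ has trace $H$. We put $\rho=d(\cdot,\Sigma)$. Points of $\Sigma$ are regarded as unit vectors $x\in\R^n$. Operators applied to functions on $\Sigma$, and integrals over $\Sigma$, refer to $h$ unless we say otherwise. The measure of $h_c$ is $\mu_c$, and $\|\cdot\|$ is the $L^2(\Sigma)$ norm. The center of $\Bc$ is $o$. Constants $C$ may change from line to line. They do not depend on $M$ unless this is stated.

\section{Preliminaries}

\subsection{Our Setup and a Review of Hang-Wang's Argument}
Let $M\in\cM(c,\eps)$. The comparison theory of Heintze-Karcher \cite{HK} and Kasue \cite{K} gives $\rho\leqslant r_0$, $\Delta\rho\leqslant-m\cot(r_0-\rho)$ weakly, and
\begin{equation}\label{HK}
\Vol(M)\leqslant F(r_0)|\Sigma|,\qquad F(r):=\sin^{-m}r\int_0^r\sin^mt\,dt .
\end{equation}
Note that $\Vol(\Bc)=F(r_0)|\partial\Bc|$. By the \emph{extension} of a function $f$ on $\Sigma$ we mean the solution of
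\begin{equation}\label{dir}
\Delta u+nu=0\ \text{ in }M,\qquad u=f\ \text{ on }\Sigma .
\end{equation}

\begin{lem}\label{dirlem}
Suppose that $c>0$, or that $c=0$ and $\rho\leqslant\pi/2-\kappa$ with $\kappa>0$. Then \eqref{dir} is uniquely solvable, and $\sup|u|\leqslant C\sup|f|$ with $C$ depending only on $n$ and on $c$ or $\kappa$.
\end{lem}

\begin{proof}
If $c>0$, let $y(t)=\cos(r_0-t)$. If $c=0$, let $y$ solve $y''-m\tan t\,y'+ny=0$ with $y'(0)=1$ and $y(0)>0$ small, so that $y$ is $C^1$-close to $\sin t$ on $[0,\pi/2-\kappa]$. In both cases $y>0$ and $y'\geqslant0$ on the range of $\rho$. Hence $y(\rho)$ is a positive supersolution of $\Delta+n$ on all of $M$. The maximum principle gives $|u|\leqslant y(\rho)\sup|f|/y(0)$, and the Fredholm alternative gives existence.
\end{proof}

Following \cite{HW}, put $P=|\nabla u|^2+u^2$ and $\chi=\partial_\nu u$. Bochner's formula gives
\begin{equation}\label{boch}
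\tfrac12\Delta P=|\nabla^2u+ug|^2+(\Ric-mg)(\nabla u,\nabla u)\geqslant0 .
\end{equation}
On $\Sigma$ we have $\nabla^2u(\nu,\nu)=-nf-\Delta f-H\chi$ and $\nabla^2u(\nu,\nabla f)=\langle\nabla\chi,\nabla f\rangle-\II(\nabla f,\nabla f)$. Therefore
\begin{equation}\label{bdry}
\tfrac12\partial_\nu P=\langle\nabla\chi,\nabla f\rangle-\chi(\Delta f+mf)-\II(\nabla f,\nabla f)-H\chi^2 .
\end{equation}
If $\Sigma$ is the unit sphere and $f$ is linear, then $\Delta f+mf=0$ and $P-\chi^2$ is constant on $\Sigma$. So the right side of \eqref{bdry} is nonpositive at a maximum of $P$, and the Hopf lemma forces $P$ to be constant. This is the core of the proof of Theorem \ref{HW}.

\subsection{Outline of the Proof}
We argue by contradiction, with a sequence $M_k\in\cM(c,\eps_k)$ and $\eps_k\searrow0$. For $c>0$ we construct extensions with $P\leqslant1$ whose boundary values are uniformly close to linear functions. In the limit they give a $1$-Lipschitz map onto $\Bc$, and hence a point at depth $r_0$. The distance function from this point shows that the limit is also a $1$-Lipschitz image of $\Bc$. This proves Theorem \ref{main}. Section \ref{secarea} refines the estimate for the distance function to prove Theorem \ref{area}.

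For $c=0$ the construction of the extensions can be obstructed. In Section \ref{seclens} we show that an obstruction forces $|\chi|$ to be constant in the limit. By linearity, the unobstructed directions then fill a hyperplane, and this produces the lens.

\subsection{A Remark on the Theory of Limit Spaces}\label{limits}
Since their boundaries are convex, the $M_k$ are $\RCD(n-1,n)$ spaces \cite{Han}. After passing to a subsequence they converge to a compact space $(X,d)$, and we realize the convergence inside one compact metric space. We may assume that the inclusions $\Sigma_k\to M_k$ converge uniformly to a $1$-Lipschitz map $\iota\colon(\Sp^m,h_c)\to X$. If $\inf_k\Vol(M_k)>0$, the following results apply.

\begin{itemize}
\item[(L1)] (De Philippis-Gigli \cite{DG2}.) $(X,d,\cH^n)$ is an $\RCD(n-1,n)$ space, and the volume measures converge to $\cH^n$, which has full support.
\item[(L2)] If $B_R(p)\subset X$, $R\leqslant\pi/2$, has the volume of an $R$-ball in $\Sp^n$, then it is the image of that open ball under a bijective local isometry preserving the distance to the center. This is the volume cone theorem of Cheeger-Colding and De Philippis-Gigli \cite[Theorem 4.1]{DG1}. The cross-section has maximal volume, so it is round by \cite{DG2}.
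\item[(L3)] (Bru\`e-Naber-Semola \cite{BNS}.) The boundary measures converge weakly to the restriction of $\cH^m$ to $\partial X$. In our setting this says that $\iota_\#\mu_c=\cH^m|_{\partial X}$.
\end{itemize}

We also use two structure theorems.

\begin{itemize}
\item[(L4)] (Ketterer \cite{Ke}.) For $N\geqslant1$, an $\RCD(N,N+1)$ space with two points at distance $\pi$ is the spherical suspension, with these poles, of an $\RCD(N-1,N)$ space of diameter at most $\pi$.
\item[(L5)] (Kitabeppu-Lakzian \cite{KL}.) A compact $\RCD(0,1)$ space is a point, an interval or a circle.
\end{itemize}

\section{Stability of Convex Caps}

Until Proposition \ref{lip}, we allow $c\geqslant0$ and assume that Lemma \ref{dirlem} applies.

\subsection{Controlling the Normal Derivative}
For a function $\varphi$ on $\Sigma$ with $|\varphi|<\pi/2$ and $|\nabla\varphi|<1$, put
\[
\gamma=\sqrt{1-|\nabla\varphi|^2},\qquad V=\frac{\nabla\varphi}{\gamma},\qquad \cN\varphi=\dv V+\frac{m\tan\varphi}{\gamma}.
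\]
Note that $1/\gamma=\sqrt{1+|V|^2}$. The expression $\cos^{-m}\varphi\,\cN\varphi$ is the first variation of $\int\gamma\cos^{-m}\varphi$. This is the area of the graph of $\varphi$ in the Lorentzian metric $(h-d\varphi^2)/\cos^2\varphi$; compare \cite{BS}.

Let $u$ be the extension of $f=\sin\varphi$, and put
\[
\hat\chi=\gamma\cos\varphi=\sqrt{1-f^2-|\nabla f|^2},\qquad s=\chi/\hat\chi .
\]
Thus $s$ is a nonlocal function of $\varphi$, and $P=1+\chi^2-\hat\chi^2$ on $\Sigma$.

\begin{lem}\label{contact}
Suppose $\varphi\in C^{2,\alpha}(\Sigma)$ and $|s|\leqslant1$. Then $P\leqslant1$ on $M$, so $\arcsin u$ is $1$-Lipschitz. At any point where $|s|=1$,
\[
s\,\cN\varphi+c\,(m+|V|^2)\leqslant0 .
\]
\end{lem}

\begin{proof}
The first assertion follows from \eqref{boch}. A point where $|s|=1$ is a maximum of $P$ on $M$. There we have $\partial_\nu P\geqslant0$, $\chi^2=\hat\chi^2$ and $\chi\nabla\chi=\hat\chi\nabla\hat\chi$, that is, $\nabla\chi=s\nabla\hat\chi$. Since $V=\nabla f/\hat\chi$,
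\begin{equation}\label{Nf}
\hat\chi\,\cN\varphi=\Delta f+mf-\frac{\langle\nabla\hat\chi,\nabla f\rangle}{\hat\chi}
=\Delta f+mf+(\nabla^2f+fh)(V,V).
\end{equation}
So \eqref{bdry} becomes
\[
0\leqslant\tfrac12\partial_\nu P=-\hat\chi^2\big(s\,\cN\varphi+\II(V,V)+H\big).\qedhere
\]
\end{proof}

The next estimate is used only for existence, so its constants may depend on $h$. The proof is a standard two-point argument, as in \cite{AC}.

\begin{lem}\label{reg}
Suppose $\varphi\in C^2(\Sigma)$, $|\nabla\varphi|<1$ and $|\gamma\dv V|\leqslant A$, with $|\varphi|<\pi/2$. Then $\gamma\geqslant\gamma_*$ and $\|\varphi\|_{C^{1,\alpha}}\leqslant R$, for positive constants $\gamma_*,\alpha,R$ depending only on $h$ and $A$.
\end{lem}

\begin{proof}
Let $D$ be the diameter of $\Sigma$, and let $\Ric_h\geqslant-K_0$ with $K_0\geqslant0$. Define $\omega(0)=0$ and $\omega'(t)=\tanh(K(D+1-t))$, so that $\omega''=-K(1-\omega'^2)$. Suppose $\varphi(y)-\varphi(x)-\omega(d_h(x,y))$ has a positive maximum. Join $x$ to $y$ by a minimizing geodesic with unit tangent $e$. Then $\nabla\varphi=\omega'e$ at both ends.

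Moving each endpoint along the geodesic gives $\varphi_{ee}(y)-\varphi_{ee}(x)\leqslant2\omega''$. Parallel normal variations show that the traces of $\nabla^2\varphi$ on $e^\perp$ at $y$ and at $x$ differ by at most $K_0D$. At both points, $\gamma\dv V$ is this trace plus $\varphi_{ee}/(1-\omega'^2)$. Hence $-2A\leqslant K_0D-2K$, which is false for large $K$.

So $|\nabla\varphi|\leqslant\omega'(0)<1$. Now $\dv V$ is a bounded, uniformly elliptic expression in divergence form, and \cite[Theorem 13.1]{GT} gives the H\"older estimate.
\end{proof}

\subsection{Estimates Near the Model Solutions}\label{model}
Fix $0<t_1<1$. For $a\in\R^n$ with $|a|\leqslant t_1$, let
\[
f_a=\sigma\,a\cdot x,\qquad\varphi_a=\arcsin f_a .
\]
With respect to $h_c$ we have $\nabla^2f_a=-(1+c^2)f_ah_c$ and $\hat\chi_a^2=1-|a|^2+c^2f_a^2$. By \eqref{Nf}, again with respect to $h_c$,
\begin{equation}\label{Ga}
\cN\varphi_a=G_a:=-c\,\theta_a\,(m+|V_a|^2),\qquad \theta_a=\frac{cf_a}{\sqrt{1-|a|^2+c^2f_a^2}} .
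\end{equation}
The important point is that $|\theta_a|\leqslant\theta$ for some $\theta=\theta(c,t_1)<1$.

From now on constants may depend on $n,c,t_1$, and $\eps$ is small in terms of these. Let $\bar\gamma,\bar V$ be the quantities associated with $\varphi_a$ and the metric $h$. Then $\bar\gamma\geqslant1/C$. Given another function $\varphi$, put
\[
\zeta=\varphi-\varphi_a,\qquad\cD=\gamma\,|V-\bar V|^2 .
\]
We always assume $|\zeta|\leqslant\eta$, where $0<\eta\leqslant\frac12(\frac\pi2-\arcsin t_1)$. The following hold pointwise:
\begin{equation}\label{alg}
\cD\leqslant C\langle V-\bar V,\nabla\zeta\rangle,\qquad|\nabla\zeta|^2\leqslant C\cD,\qquad\gamma^{-1}\leqslant C(1+\cD).
\end{equation}
Moreover, $V$ and $1/\gamma$, as functions of $\nabla\varphi$, differ from their first order Taylor polynomials at $\nabla\varphi_a$ by at most $C\cD$.

Indeed, if $\nabla\varphi$ stays in a compact subset of the open unit ball, these claims hold because $\nabla\varphi\mapsto V$ is smooth with positive definite differential. As $|\nabla\varphi|\to1$, we have $\gamma\cD\to1$, while $\gamma\langle V-\bar V,\nabla\zeta\rangle\geqslant1-|\nabla\varphi_a|-o(1)$. This proves them in the remaining range.

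Since $|\nabla\zeta|\leqslant2$, we also have
\begin{equation}\label{interp}
\sup|\zeta|\leqslant C\|\zeta\|^{2/(m+2)} .
\end{equation}

\begin{lem}\label{energy}
For $\varphi\in C^2(\Sigma)$ as above,
\[
\frac1C\int\cD+\int(\cN\varphi-G_a)\,\zeta\leqslant C\int\frac{\zeta^2}\gamma+C\eps .
\]
\end{lem}

\begin{proof}
The weak form of \eqref{Ga} involves no derivatives of the metric. So for every Lipschitz $\xi$,
\begin{equation}\label{weak}
\int\Big(-\langle\bar V,\nabla\xi\rangle+\frac{m\tan\varphi_a}{\bar\gamma}\xi-G_a\xi\Big)=O(\eps)\int(|\xi|+|\nabla\xi|).
\end{equation}
Taking $\xi=\zeta$ gives
\[
\int\langle V-\bar V,\nabla\zeta\rangle+\int(\cN\varphi-G_a)\zeta=m\int\Big(\frac{\tan\varphi}{\gamma}-\frac{\tan\varphi_a}{\bar\gamma}\Big)\zeta+O(\eps).
\]
The last integrand is at most $C\zeta^2/\gamma+C|V-\bar V||\zeta|$. Conclude with \eqref{alg} and
\begin{equation}\label{young}
|V-\bar V||\zeta|\leqslant\lambda\cD+\frac{\zeta^2}{4\lambda\gamma}\qquad(\lambda>0).\qedhere
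\end{equation}
\end{proof}

\subsection{Producing Lipschitz Functions}\label{cont}
Fix a unit vector $e$, and let $a=te$ with $t\in[0,t_1]$. We will solve systems of the form
\begin{equation}\label{sys}
\cN\varphi=B(t,x,\varphi,\nabla\varphi,s,b),\qquad\int\frac{\zeta\,x}{\cos\varphi_a}\,d\mu_c=0
\end{equation}
for $\varphi$ and a multiplier $b\in\R^n$. When $B$ does not involve $b$, we omit both $b$ and the second equation.

Given $\eta,\tau>0$, call a $C^{2,\alpha}$ solution \emph{admissible} if
\[
|\nabla\varphi|<1,\qquad|\zeta|\leqslant\eta,\qquad|s|\leqslant1,\qquad|b|\leqslant\tau .
\]
Call it \emph{strictly admissible} if all these inequalities are strict everywhere. We assume that $B$ is locally Lipschitz, that $\gamma B$ is bounded on the admissible range, and that $B$ is odd in $(\varphi,\nabla\varphi,s,b)$ when $t=0$.

\begin{lem}\label{degree}
If every admissible solution with $t\in[0,t_1]$ is strictly admissible, then there is an admissible solution with $t=t_1$.
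\end{lem}

\begin{proof}
Lemma \ref{reg} gives constants $\gamma_*,\alpha,R$ valid for all admissible solutions. Let $\mathcal O_t\subset C^{1,\alpha}(\Sigma)\times\R^n$ be the open set on which the admissibility inequalities are strict, $\gamma>\gamma_*/2$ and $\|\varphi\|_{C^{1,\alpha}}<2R$. On its closure $s$ is bounded in $C^\alpha$, by boundary estimates for \eqref{dir}. Define $T_t(\varphi,b)=(\tilde\varphi,\tilde b)$ by
\[
\Delta\tilde\varphi+\nabla^2\tilde\varphi(V,V)-\tilde\varphi=\gamma B-m\tan\varphi-\varphi,\qquad
\tilde b=b+\int\frac{\zeta\,x}{\cos\varphi_a}\,d\mu_c .
\]
By Schauder theory this is a compact homotopy, and its fixed points are $C^{2,\alpha}$ solutions of \eqref{sys}. By hypothesis none lies on $\partial\mathcal O_t$.

At $t=0$ the set $\mathcal O_0$ is symmetric and contains $0$, and $T_0$ is odd. By Borsuk's theorem the Leray-Schauder degree of $I-T_0$ is odd. The degree is independent of $t$, by homotopy invariance for varying domains; see \cite{D} for both facts. So $T_{t_1}$ has a fixed point.
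\end{proof}

\begin{prop}\label{lip}
Let $c>0$, $|e|=1$ and $0<t_1<1$. If $\eps$ is small, then on every $M\in\cM(c,\eps)$ there is a solution of $\Delta u+nu=0$ with $P\leqslant1$ and
\[
\sup_\Sigma|u-t_1\sigma\,e\cdot x|\leqslant C\eps^{1/(m+2)} .
\]
\end{prop}

\begin{proof}
Let $\psi(z)=2z^2/(1+z^2)$. Then $\psi(1)=1$ and $0\leqslant\psi(z)\leqslant\min(z,2)$ for $z\geqslant0$. Consider
\[
\cN\varphi=G_a\,\psi\Big(\frac{m+|V|^2}{m+|\bar V|^2}\Big)+\Lambda\frac\zeta\gamma .
\]
This has the form required above. The first term on the right is a uniformly Lipschitz function of $V$, equal to $G_a$ when $V=\bar V$. By Lemma \ref{energy} and \eqref{young}, an admissible solution satisfies
\[
\Lambda\int\frac{\zeta^2}\gamma\leqslant C_1\int\frac{\zeta^2}\gamma+C\eps,
\]
with $C_1$ independent of $\Lambda$. Fix $\Lambda=C_1+1$. Then \eqref{interp} gives $\sup|\zeta|\leqslant C\eps^{1/(m+2)}<\eta$.

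By \eqref{Ga}, for small $\eps$ the term $G_a\psi$ has absolute value at most $\frac{1+\theta}2c(m+|V|^2)$. Also $1/\gamma\leqslant m+|V|^2$. Hence, for small $\eps$,
\[
|\cN\varphi|\leqslant\Big(\frac{1+\theta}2c+\Lambda\sup|\zeta|\Big)(m+|V|^2)<c\,(m+|V|^2).
\]
Lemma \ref{contact} now excludes $|s|=1$, so the solution is strictly admissible. Apply Lemma \ref{degree}, and let $u$ be the extension of $\sin\varphi$.
\end{proof}

\subsection{Controlling the Distance from an Interior Point}
In this subsection $c\geqslant0$ and $\II>0$. Let $p$ be an interior point and $r=d(p,\cdot)|_\Sigma$. Now $\gamma$ and $V$ denote the quantities associated with $r$. Note that
\[
\langle V,\nabla r\rangle=\gamma^{-1}-\gamma\geqslant\max\{|\nabla r|^2,\ \gamma^{-1}-1,\ 1-\gamma\}.
\]

\begin{lem}\label{dist}
In the sense of distributions on $\Sigma$,
\begin{equation}\label{distineq}
\dv V\leqslant\frac{m\cot r}\gamma-c\,(m+|V|^2),
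\end{equation}
where $\cot\pi$ is read as $-\infty$. If $r<\pi$ on $\Sigma$, then for every $R>0$,
\begin{equation}\label{flux}
\int_\Sigma\frac{\gamma}{\sin^mr}\leqslant|\Sp^m|,\qquad
\Vol(B_R(p))\geqslant\int_\Sigma\frac\gamma{\sin^mr}\int_0^{\min(r,R)}\sin^mt\,dt .
\end{equation}
\end{lem}

\begin{proof}
By strict convexity, a minimizing geodesic from $p$ to $y\in\Sigma$ meets $\Sigma$ only at $y$, and does so transversally. By compactness the angle is bounded below.

Suppose first that $d(p,\cdot)$ is smooth near $y$. Let $N$ and $A$ be its ambient gradient and Hessian. Then $\gamma=\langle N,\nu\rangle$, $A(N,\cdot)=0$, and $\nabla^2r=A-\gamma\,\II$ on $T\Sigma$. Choose a unit vector $e\in T\Sigma$ with $\nabla r=|\nabla r|e$. Its component orthogonal to $N$ has length $\gamma$. Since $1+|V|^2=\gamma^{-2}$, we get $\operatorname{tr}_\Sigma A+A(V,V)=\operatorname{tr}A\leqslant m\cot r$. Therefore
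\[
\gamma\dv V=\Delta r+\nabla^2r(V,V)\leqslant m\cot r-\gamma\big(H+\II(V,V)\big),
\]
which gives \eqref{distineq}.

In general, apply this computation to Calabi's upper support functions, obtained by moving $p$ slightly along the geodesic. It follows that $r$ is semiconcave, that $\gamma$ is bounded below, and that \eqref{distineq} holds wherever $r$ is twice differentiable. Now mollify $r$ in charts. The resulting functions $\dv V$ are uniformly bounded above and converge almost everywhere. Fatou's lemma gives the distributional inequality.

Let $\Omega$ be the set of unit vectors $v$ at $p$ whose geodesic minimizes until it hits $\Sigma$, at time $\ell(v)$. The hitting map sends $\Omega$ onto $\Sigma$. It pulls back $\gamma\,d\mu_h$ to $J(v,\ell(v))\,dv$, where $J$ is the polar Jacobian. By Bishop's theorem, $J(v,t)/\sin^mt$ is nonincreasing in $t$ and at most $1$. Both inequalities in \eqref{flux} follow from the area formula.
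\end{proof}

\begin{prop}\label{deep}
Let $M_k\in\cM(c,\eps_k)$ have $\II>0$, with $\eps_k\to0$ and $M_k\to X$. Suppose that $p_k\to p$ and $\rho(p_k)\to r_0$. Then $d(p_k,\cdot)\to r_0$ uniformly on $\Sigma_k$, and $\Vol(M_k)\to\Vol(\Bc)$. Moreover, there is a surjective $1$-Lipschitz map $E\colon\Bc\to X$ with $d(p,E(z))=d(o,z)$.
\end{prop}

\begin{proof}
We have $\cot r\leqslant c+o(1)$, so \eqref{distineq} gives $\dv V\leqslant o(1)+C(\gamma^{-1}-\gamma)$. Testing with $e^{-(C+1)r}$ yields
\[
\int e^{-(C+1)r}(\gamma^{-1}-\gamma)\leqslant o(1).
\]
Thus $\gamma\to1$ in $L^1$ and $\nabla r\to0$ in $L^2$. The functions $r$ are uniformly Lipschitz on $\Sp^m$ and their minima tend to $r_0$. Hence $r\to r_0$ uniformly.

Now \eqref{flux} and \eqref{HK} show that both $\Vol(B_{r_0}(p_k))$ and $\Vol(M_k)$ tend to $\Vol(\Bc)$. By (L1), $B_{r_0}(p)$ has the model volume and is dense in $X$. The local isometry from (L2) is $1$-Lipschitz, because the open cap is convex. Let $E$ be its extension to $\Bc$.
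\end{proof}

\subsection{Proof of the Main Theorem}\label{mainproof}
Let $c>0$, $M_k\in\cM(c,\eps_k)$, $\eps_k\to0$ and $M_k\to X$. It suffices to show that $X$ is isometric to $\Bc$.

Let $U_k\colon M_k\to\R^n$ be the extension of $\sigma x$. Fix $|e|=1$ and $t_1<1$. By Proposition \ref{lip} and Lemma \ref{dirlem}, $t_1e\cdot U_k$ differs by $o(1)$, uniformly on $M_k$, from a function with $P\leqslant1$. So a subsequence of the $U_k$ converges uniformly to a map $U\colon X\to\R^n$. Letting $t_1\to1$, we find that $|U|\leqslant1$ and that $\arcsin(e\cdot U)$ is $1$-Lipschitz for every unit $e$.

Define
\[
\bar U=\big(U,\sqrt{1-|U|^2}\big)\colon X\to\Sp^n_+ ,
\]
and center $\Bc$ at the north pole. Any two points of $\Sp^n_+$ lie on a half great circle in $\Sp^n_+$ from some $(e,0)$ to $(-e,0)$. Along it, the function $(z,z_{n+1})\mapsto\arcsin(e\cdot z)$ changes at unit speed. Hence $\bar U$ is $1$-Lipschitz.

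The map $U_k$ sends $\Sigma_k$ homeomorphically onto the sphere of radius $\sigma$. By degree theory mod $2$, its image contains the ball of radius $\sigma$. So $\bar U(X)\supset\Bc$, and we may choose $p_k\to p$ with $U_k(p_k)=0$. Since $\bar U(p)=o$ and $\bar U\circ\iota$ takes values in $\partial\Bc$, we have $\rho(p_k)\to r_0$.

Let $E$ be given by Proposition \ref{deep}. Every point of $X$ lies within $r_0$ of $p$, so $\bar U(X)=\Bc$. Thus $\bar U\circ E$ is a surjective $1$-Lipschitz self-map of a compact metric space, and hence an isometry. Since $E$ is surjective and both maps are $1$-Lipschitz, $\bar U$ is an isometry. This proves Theorem \ref{main}.\qed

\medskip
We record that the isometry $\bar U$ sends $\iota(x)$ to the point $(\sigma x,\cos r_0)$ of $\partial\Bc$.

\section{The Sharp Area Inequality}\label{secarea}

We prove Theorem \ref{area}. It is enough to prove its conclusions for large $k$, with constants depending only on $n$ and $c$, along any convergent sequence as in Section \ref{mainproof}. Angle brackets around a single function denote its average over $(\Sigma_k,h)$.

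\subsection{Choosing the Center}
We use a balancing argument in the manner of Hersch. For $p\in M_k$, let $r=d(p,\cdot)|_\Sigma$ and
\[
\Theta_k(p)=\big\langle(r-\langle r\rangle)\,x\big\rangle\in\R^n .
\]
By Section \ref{mainproof}, $\Theta_k$ converges uniformly to the corresponding map on $\Bc$. At a point $(z,z_{n+1})\neq o$ the model map is a negative multiple of $z$. So for large $k$ the map $\Theta_k|_{\Sigma_k}$ is homotopic to $-x$ in $\R^n\setminus\{0\}$. It follows that $\Theta_k$ has a zero $p_k$, and necessarily $p_k\to o$.

Use this point as the center, and put
\[
\bar r=\langle r\rangle,\qquad q=r-\bar r,\qquad Q=\langle\gamma^{-1}-\gamma\rangle .
\]
Then $\bar r\to r_0$ and $\sup|q|\to0$. Also $q$ is orthogonal to all affine functions in $L^2(h)$, so $\|q\|$ is the distance from $q$ to these functions. The next eigenvalue of $(\Sp^m,h_c)$ is $2n/\sigma^2$. Comparing $h$ with $h_c$, we obtain
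\begin{equation}\label{gap}
\langle q^2\rangle\leqslant\Big(\frac{\sigma^2}{2n}+o(1)\Big)Q .
\end{equation}

\subsection{Proof of Theorem \ref{area}}
Let $A$ be a large constant, to be fixed in terms of $n$ and $c$. The constants $C$ below do not depend on $A$ until it is fixed. For large $k$ we have $|Aq|\leqslant1/2$. Test \eqref{distineq} with $1-Aq$, and discard the term $-c|V|^2$:
\[
AQ\leqslant m\big\langle(1-Aq)(\cot r-c)\big\rangle+CQ .
\]
Expand $\cot r=\cot\bar r-q/\sin^2\bar r+O(q^2)$. Since $\langle q\rangle=0$ and $m/(2n)<1/2$, the estimate \eqref{gap} gives
\[
AQ\leqslant m(\cot\bar r-c)+\frac{mA}{\sin^2\bar r}\langle q^2\rangle+CQ\leqslant m(\cot\bar r-c)+\frac A2Q+CQ .
\]
For large $A$ we conclude that
\begin{equation}\label{Qbound}
\bar r\leqslant r_0,\qquad Q\leqslant\frac CA(r_0-\bar r).
\end{equation}

The function $\sin^{-m}r$ is convex, with derivative $-mc\,\sigma^{-m}$ at $r_0$. So the first inequality in \eqref{flux} gives
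\[
\frac{|\partial\Bc|}{|\Sigma|}\geqslant\sigma^m\Big\langle\frac\gamma{\sin^mr}\Big\rangle\geqslant1+mc\,(r_0-\bar r)-CQ .
\]
By \eqref{Qbound} we can fix $A$ so that the right side is at least $1+\frac12mc\,(r_0-\bar r)$. This proves $|\Sigma|\leqslant|\partial\Bc|$, and also
\begin{equation}\label{deficit}
(r_0-\bar r)+Q\leqslant C\big(|\partial\Bc|-|\Sigma|\big).
\end{equation}

Now \eqref{HK} gives $\Vol(M)\leqslant\Vol(\Bc)$. The second inequality in \eqref{flux}, together with \eqref{gap}, gives
\[
\Vol(M)\geqslant|\Sigma|\,\langle\gamma F(r)\rangle\geqslant|\Sigma|\big(F(r_0)-C(r_0-\bar r)-CQ\big).
\]
With \eqref{deficit}, this proves the volume estimate.

Finally, suppose that $|\Sigma|=|\partial\Bc|$. Then \eqref{deficit} forces $r\equiv r_0$ and $\gamma\equiv1$, so equality holds in the first inequality of \eqref{flux}. The set $\Omega$ in the proof of Lemma \ref{dist} is closed and now has full measure. Hence every geodesic from $p_k$ minimizes until it hits $\Sigma$, at time $r_0$, and its Jacobian is $\sin^mt$. The interior of $M$ is therefore $B_{r_0}(p_k)$. By the equality case of Bishop's theorem it is isometric to the open cap. So $M$ is isometric to $\Bc$.\qed

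\section{Weakly Convex Boundaries}\label{seclens}

We prove Theorem \ref{lens}. Let $M_k\in\cM(0,\eps_k)$, with $\eps_k\searrow0$, $\Vol(M_k)\geqslant v$ and $M_k\to X$. We must show that $X$ is a lens.

We may assume $\II>0$. To arrange this, multiply $g$ by $e^{2\lambda\phi}$, where $\phi=0$ and $\partial_\nu\phi=1$ on $\Sigma$ and $\lambda>0$ is small. Then scale down slightly to restore the Ricci bound. This changes $\eps_k$, the volume and the distances arbitrarily little.

\subsection{The Case of Maximal Inradius}
Suppose that $\max\rho\to\pi/2$. Proposition \ref{deep} gives a surjective $1$-Lipschitz map $E\colon\Sp^n_+\to X$, and shows that $\iota(\Sp^m)$ is contained in the image of the equator. By (L3), $\cH^m(\iota(\Sp^m))\geqslant|\Sp^m|$. So the closed set of points $z$ of the equator with $E(z)\in\iota(\Sp^m)$ has full measure, and is the whole equator.

At a point of $\Sigma_k$ only half of the directions enter $M_k$. Since $\Vol(M_k)\to|\Sp^n|/2$, Bishop's theorem shows that every point of $\iota(\Sp^m)$ is at distance $\pi$ from some point of $X$. As $E$ is $1$-Lipschitz and onto, $d(E(z),E(-z))=\pi$ for every $z$ in the equator. Any two points of $\Sp^n_+$ lie on a half great circle joining such a pair. So $E$ is an isometry, and $X=L_\pi$.

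After passing to a subsequence, we may therefore assume that $\rho\leqslant\pi/2-\kappa$ for a fixed $\kappa>0$. Then Lemma \ref{dirlem} applies uniformly.

\subsection{Analyzing the Obstruction}
Call $(a,\chi)\in\R^n\times L^\infty(\Sp^m)$ a \emph{limit pair}, along a given subsequence, if there are solutions of $\Delta u_k+nu_k=0$ on $M_k$ such that
\[
\sup_k\sup_{M_k}P_k<\infty,\qquad u_k|_{\Sigma_k}\to a\cdot x\ \text{ uniformly},\qquad\partial_\nu u_k\rightharpoonup\chi\ \text{ weakly-}*.
\]
The limit pairs along a fixed subsequence form a vector space.

\begin{prop}\label{dich}
Let $|e|=1$ and $0<t_1<1$. Every subsequence has a further subsequence along which one of the following holds.
\begin{itemize}
\item[(i)] There is a limit pair $(t_1e,\chi)$ with $|\chi|\leqslant\sqrt{1-t_1^2}$, and
\[
|\arcsin(t_1e\cdot x)-\arcsin(t_1e\cdot x')|\leqslant d(\iota(x),\iota(x'))\qquad\text{for all }x,x'.
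\]
\item[(ii)] There is a limit pair $(te,\chi)$ with $0\leqslant t\leqslant t_1$ and $|\chi|=\sqrt{1-t^2}$ almost everywhere.
\end{itemize}
\end{prop}

\begin{proof}
We return to the notation of Sections \ref{model} and \ref{cont}. Here $\sigma=1$ and $G_a=0$.

\emph{Step 1: the linearization.} Let $\mathcal L_a$ be the linearization of $\cN$ at $\varphi_a$ for the round metric. Suppose that $\mathcal L_a\zeta=0$, and let $\Xi$ be the $1$-homogeneous extension of $\zeta\cos\varphi_a$ to $\R^n$. By \eqref{Nf}, and since $\nabla^2f_a+f_ah_0=0$,
\[
\Delta\Xi+\frac{D^2\Xi(a,a)}{1-|a|^2}=0\qquad\text{on }\R^n\setminus\{0\}.
\]
This equation is elliptic with constant coefficients. The singularity is removable, so $\Xi$ is linear. Conversely, every linear $\Xi$ gives an element of the kernel. The operator $\cos^{-m}\varphi_a\,\mathcal L_a$ is self-adjoint, being the Hessian of the area at a critical point. Thus
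\[
\ker\mathcal L_a=\{(b\cdot x)\cos^{-1}\varphi_a\},\qquad\ker\mathcal L_a^*=\{(b\cdot x)\cos^{-m-1}\varphi_a\},
\]
where $b$ ranges over $\R^n$ and negative exponents denote reciprocal powers.

In the weak form of $\cN\varphi$, use \eqref{weak} and the Taylor estimates following \eqref{alg}. For every $\xi\in C^2(\Sigma)$ this gives
\begin{equation}\label{lin}
\Big|\int\zeta\,\mathcal L_a^*\xi\,d\mu_0-\int\xi\,\cN\varphi\Big|\leqslant C\|\xi\|_{C^1}\Big(\int\cD+\|\zeta\|^2+\eps\Big).
\end{equation}

\emph{Step 2: the equation.} Put $\tau=\sqrt{\eps_k}$. Let $\beta$ be an odd nondecreasing Lipschitz function which vanishes on $[-1+\tau,1-\tau]$ and satisfies $\beta(1)=1$. Consider \eqref{sys} with
\[
B=w+\beta(s)\big(|w|+\tau^2\big),\qquad w=b\cdot x .
\]
Where $|s|=1$ we have $sB\geqslant\tau^2>0$. So by Lemma \ref{contact}, every admissible solution has $|s|<1$.

Such a solution also has $|B|\leqslant3\tau$. By \eqref{alg}, $\int\zeta^2/\gamma\leqslant C\|\zeta\|^2+C\eta^2\int\cD$. If $\eta$ is small, Lemma \ref{energy} therefore gives
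\[
\int\cD\leqslant C\big(\|\zeta\|^2+\tau^2\big).
\]
The constraint in \eqref{sys} says that $\zeta\perp\ker\mathcal L_a$. So we can solve $\mathcal L_a^*\xi=\zeta$ with $\|\xi\|\leqslant C\|\zeta\|$ and $\|\xi\|_{C^1}\leqslant C\sup|\zeta|\leqslant C\eta$. The constants are uniform in $|a|\leqslant t_1$, because the kernels have constant dimension. Then \eqref{lin} gives
\[
\|\zeta\|^2\leqslant C\tau\|\zeta\|+C\eta\big(\|\zeta\|^2+\tau^2\big).
\]
Fixing $\eta$ small, we obtain
\begin{equation}\label{small}
\|\zeta\|^2+\int\cD\leqslant C\tau^2 .
\end{equation}
By \eqref{interp}, $\sup|\zeta|\to0$ as $k\to\infty$. In particular $|\zeta|<\eta$ for large $k$.

\emph{Step 3: the alternatives.} By Lemma \ref{degree}, for each large $k$ there is an admissible solution with either $t=t_1$ or $|b|=\tau$. Pass to a subsequence along which the same alternative holds, the parameters converge to some $t$, and the bounded functions $\chi_k$ converge weakly-$*$ to some $\chi$. We have $P_k\leqslant1$, so $(te,\chi)$ is a limit pair. By \eqref{small} and \eqref{alg}, $\nabla\zeta\to0$ in $L^2$, and hence $\hat\chi_k\to\sqrt{1-t^2}$ in measure. In the first alternative, (i) follows from Lemma \ref{contact}.

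In the second alternative we may assume that $b/\tau$ converges to a unit vector $b_\infty$. Apply \eqref{lin} with $\xi=w\cos^{-m-1}\varphi_a\in\ker\mathcal L_a^*$. By \eqref{small}, $|\int\xi B|\leqslant C\tau^3$. Since
\[
wB=w^2\big(1+\beta(s)\sgn w\big)+\tau^2\beta(s)w ,
\]
and the first term is nonnegative, we get
\[
\int(w/\tau)^2\big(1+\beta(s)\sgn w\big)\leqslant C\tau .
\]
Hence $\beta(s_k)\to-\sgn(b_\infty\cdot x)$ in measure. By the choice of $\beta$, the same is true of $s_k$. Therefore $\chi=-\sqrt{1-t^2}\,\sgn(b_\infty\cdot x)$, which is (ii).
\end{proof}

\subsection{Identifying the Gromov-Hausdorff Limit}
The volume bound is needed for the following uniqueness statement.

\begin{clm}\label{unique}
If $(0,\chi)$ is a limit pair, then $\chi=0$.
\end{clm}

\begin{proof}
By Lemma \ref{dirlem}, $u_k\to0$ uniformly on $M_k$. Hence
\[
\int_{M_k}|\nabla u_k|^2=\int_{\Sigma_k}\chi_ku_k+n\int_{M_k}u_k^2\to0 .
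\]
Let $\phi$ be a Lipschitz function on the compact space in which the convergence takes place. Then
\[
\int_{\Sigma_k}\chi_k\phi=\int_{M_k}\big(\langle\nabla u_k,\nabla\phi\rangle-nu_k\phi\big)\to0 .
\]
So $\iota_\#(\chi\mu_0)=0$. For compact $K\subset\Sp^m$, (L3) and the fact that $\iota$ is $1$-Lipschitz give
\[
\mu_0\big(\iota^{-1}(\iota(K))\big)\leqslant\cH^m(\iota(K))\leqslant\mu_0(K).
\]
Thus $K$ differs from $\iota^{-1}(\iota(K))$ by a null set, and $\int_K\chi\,d\mu_0=0$. As $K$ is arbitrary, $\chi=0$.
\end{proof}

In particular, $t>0$ in case (ii) of Proposition \ref{dich}. Apply that proposition successively to the vectors of a basis. We obtain one subsequence, and a linear map $T\colon\R^n\to L^\infty(\Sp^m)$, such that $(a,Ta)$ is a limit pair for every $a$. By Claim \ref{unique}, any limit pair along a further subsequence has this form.

Let $e$ be a unit vector. If $Te\neq0$, then (i) is impossible when $t_1$ is close to $1$. So (ii) holds, and $|Te|$ is constant almost everywhere. The same is trivially true if $Te=0$. By polarization, the product $(Ta)(Ta')$ is constant almost everywhere for all $a,a'$. If $Ta\neq0$, multiplying this product by $Ta$ shows that $Ta'$ is a multiple of $Ta$. Therefore
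\[
\dim\ker T\geqslant n-1 .
\]

If $e\in\ker T$ is a unit vector, then (ii) is impossible, so (i) holds for every $t_1<1$. Letting $t_1\to1$ gives $d(\iota(e),\iota(-e))=\pi$. Since $\iota$ is $1$-Lipschitz, the triangle inequality then shows that $d(\iota(e),\iota(x))$ equals the spherical distance from $e$ to $x$, for every $x$.

\subsection{Proof of Theorem \ref{lens}}
Choose orthonormal vectors $e_1,\dots,e_{n-1}$ in $\ker T$. The points $\iota(\pm e_i)$ form $n-1$ pairs at distance $\pi$, and points from different pairs are at distance $\pi/2$. By (L1) and (L4), $X$ is a suspension with poles $\iota(\pm e_1)$. The remaining pairs lie in its equator, with the same mutual distances. After $n-1$ applications of (L4),
\[
X=\Sp^{n-2}*Y,
\]
where $Y$ is an $\RCD(0,1)$ space of diameter at most $\pi$.

Since $X$ has dimension $n$, the space $Y$ is not a point. By (L3), $\partial X\neq\emptyset$, so $Y$ is not a circle. By (L5), $Y=[0,\alpha]$ for some $\alpha\in(0,\pi]$. Hence $X=L_\alpha$, and the theorem follows.\qed

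\end{document}
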